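\documentclass{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{ccl}[thm]{Conclusion}

\def\1{{\bf 1}}
\def\0{{\bf 0}}
\def\e{{\bf e}}
\def\f{{\bf f}}
\def\n{{\bf n}}
\def\p{{\bf p}}
\def\s{{\bf s}}
\def\x{{\bf x}}
\def\y{{\bf y}}
\def\z{{\bf z}}
\def\SG{{\mathcal{G}}}
\def\SH{{\mathcal{H}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bf The signed graphs with few eigenvalues outside $[-1,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the signed graphs that have at most two adjacency eigenvalues outside the interval $[-1,1]$.
Haemers and Topcu did this under the stronger assumption that all other eigenvalues are $\pm1$.
We also treat the case of $k$ eigenvalues outside $[-1,1]$ for every $k$.
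The adjacency matrix then differs from a partial signed permutation matrix by a matrix of rank $O(k\log k)$, and this order is best possible.
It follows that for each $k$ these signed graphs form finitely many families of block matrices, and so do the signed graphs with at most $k$ eigenvalues unequal to $\pm1$.
\end{abstract}

\section{Introduction}

Let $G$ be a simple graph and let $\sigma$ give each edge a sign $+1$ or $-1$.
The pair is a {\em signed graph} $G^\sigma$.
Its adjacency matrix $A$ has entry $\sigma(uv)$ in position $(u,v)$ if $uv$ is an edge, and $0$ otherwise.
The eigenvalues of $G^\sigma$ are those of $A$, counted with multiplicity.
The matrix $-A$ represents the {\em negative} of $G^\sigma$.
{\em Switching} replaces $A$ by $DAD$, where $D$ is diagonal with diagonal entries $\pm1$.
It preserves the spectrum, and also the {\em sign} of each cycle, which is the product of the signs of its edges.
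Two signed graphs that differ by switching and relabelling are {\em switching isomorphic}.
We regard an unsigned graph as one with positive edges only.
See \cite{BCKW} for a survey.

Let $\SG_k$ be the set of signed graphs with at most $k$ eigenvalues unequal to $\pm1$, and let $\SH_k$ be the set of signed graphs with at most $k$ eigenvalues outside $[-1,1]$.
So $\SG_k\subset\SH_k$.
Both sets are closed under switching and taking the negative, and $\SH_k$ is also closed under taking induced subgraphs.

The unsigned graphs in $\SG_2$ were found by Cioab\u{a}, Haemers, Vermette and Wong~\cite{CHVW}.
Haemers and Topcu \cite{HT1,HT2} determined all of $\SG_2$, as did Wang, Hou and Li (see \cite{HT3}).
The larger set $\SH_2$ has been known in special cases.
For unsigned graphs it was determined by Petrovi\'c \cite{P} (bipartite) and by de Lima, Mohammadian and Oliveira \cite{LMO} (non-bipartite).
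Its complete and its disconnected members are given in \cite{HT1,HT2}, and the bipartite signed graphs were treated by An{\dj}eli\'c and Stani\'c \cite{AS}.

In this paper we determine all of $\SH_2$.
Apart from one family, each connected member is a bipartite graph in which vertices have been replaced by positive or negative cliques, and the cliques of the two signs can be chosen independently.
We then prove a structure theorem for $\SH_k$ and $\SG_k$ with $k$ arbitrary.
It shows that the shape of the answer in \cite{HT2}, a finite list of block matrices with each size parameter either fixed or free, persists for all $k$.

Our tools are interlacing, Schur complements and Sylvester's law of inertia; see \cite{BH} for the matrix theory of graph spectra.
We write $J$, $O$, $\1$ and $\0$ for all-ones and all-zeros matrices and vectors, and $\e_i$ for a unit vector.
For a symmetric matrix $M$, the number of negative eigenvalues is $n_-(M)$, and psd means positive semi-definite.
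The singular values of a matrix $B$ are $\sigma_1(B)\geq\sigma_2(B)\geq\cdots$, and $\|B\|=\sigma_1(B)$.

\section{Main results}\label{main}

Throughout, $\Gamma$ is a connected unsigned bipartite graph with at least one edge and with parts $X$ and $Y$.
Let $\kappa$ assign to each vertex $v$ a number $\kappa_v\in\{1,\pm2,\pm3,\ldots\}$.
We obtain the signed graph $\Gamma[\kappa]$ by replacing each $v$ by a clique of order $|\kappa_v|$ whose edges have the sign of $\kappa_v$, and joining the cliques of adjacent vertices completely by positive edges.
(This is a signed analogue of the mixed extensions in \cite{H}.)
Put
\[
\kappa^+_v=\max\{\kappa_v,1\},\qquad \kappa^-_v=\max\{-\kappa_v,1\}.
\]
Thus $\kappa^+$ records the positive cliques and $\kappa^-$ the negative ones.

Consider a pair $(\Gamma,w)$, where $w$ gives each vertex a positive integer weight.
A vertex is {\em light} if it has weight $1$ and {\em heavy} otherwise.
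It is {\em full} if it is adjacent to all vertices of the other part.
An {\em expansion} at a vertex $h$ of weight $2$ is one of the following operations:
\begin{enumerate}
\item[(E1)] add a vertex of weight $2$ with the same neighbours as $h$;
\item[(E2)] add a light vertex $u$ with the same neighbours as $h$, and then a light vertex adjacent to $u$ only.
\end{enumerate}
The pair is {\em reduced} if it has a heavy vertex, all heavy vertices are full, and neither part contains two of them.

For a reduced pair we name the parts so that $X$ contains a vertex $h$ of the largest weight $m$.
If $Y$ has a heavy vertex, we call it $g$ and its weight $\ell$.
We put $t=1-2/m$ and $s=1-2/\ell$.
Let $x$ be the number of light full vertices in $X$, let $y$ be the number of light vertices in $Y$, and let $r$ be the number of vertices in $X$ that are not full.
Finally, $B$ is the $r\times|Y|$ matrix whose rows are the characteristic vectors of the neighbourhoods of these $r$ vertices, for a suitable ordering of $X$ and $Y$.

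\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|p{6.1cm}|c|}
\hline
type & weights & conditions & $\nu$\\
\hline
1 & $m=\ell=2$ & $\Gamma$ is complete bipartite minus a matching with $r\geq0$ edges & $r$\\
2 & $m\geq3$, $\ell\geq2$ & $r=0$, $tx\leq1$, $sy\leq1$, \newline $(1-tx)(1-sy)\geq st$ & $\delta$\\
\hline
3 & $m=2$ & $0\leq r\leq y$, row $i$ of $B$ is $\e_i^\top$ or $\1^\top-\e_i^\top$ & $\max\{r-1,0\}$\\
4 & $m=2$ & $y=4$, $1\leq r\leq3$, $BB^\top=I+J$ & $r$\\
5 & $m\geq3$ & $r=0$, $t(xy-1)\leq y$ & $\delta$\\
6 & $m\geq3$ & $r\geq1$, $B=[\,I_r\,|\,O\,]$, $tx\leq1$ & $r-1+\delta$\\
7 & $m\geq3$ & $r\geq1$, $y\geq3$, $B=J-[\,I_r\,|\,O\,]$, \newline $t(x+y-2)\leq1$ & $r-1+\delta$\\
\hline
\end{tabular}
\caption{The basic pairs. In types 3 to 7, $h$ is the only heavy vertex. We put $\delta=1$ if the last inequality of the row is an equality, and $\delta=0$ otherwise.}\label{basic}
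\end{table}

The reduced pairs in Table~\ref{basic} are called {\em basic}.
A pair $(\Gamma,w)$ with a heavy vertex is {\em admissible} if it arises from a basic pair by $j\geq0$ expansions.
In that case we let $\nu(w)$ be $j$ plus the value of $\nu$ in the table.
A pair without heavy vertices is also called admissible, and then $\nu(w)$ is the multiplicity of $1$ as an eigenvalue of $\Gamma$.

\begin{thm}\label{two}
A connected signed graph has at most two eigenvalues outside $[-1,1]$ if and only if it is switching isomorphic with one of the following:
\begin{enumerate}
\item[(i)] an unsigned bipartite graph with at most one eigenvalue greater than $1$;
\item[(ii)] the signed graph with matrix
\[
A_3(m,\ell)=\left[\begin{array}{cccc}
J-I_m & \1 & \1 & O\\
\1^\top & 0 & 1 & -\1^\top\\
\1^\top & 1 & 0 & \1^\top\\
O & -\1 & \1 & I_\ell-J
\end{array}\right]\qquad(m,\ell\geq1);
\]
\item[(iii)] $\Gamma[\kappa]$, where $\kappa$ is not identically $1$, and both $(\Gamma,\kappa^+)$ and $(\Gamma,\kappa^-)$ are admissible.
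\end{enumerate}
In case (iii) exactly $|X|+|Y|-\nu(\kappa^+)-\nu(\kappa^-)$ eigenvalues are unequal to $\pm1$.
\end{thm}

The graphs in $(i)$ are listed in \cite{P}.
The family in $(ii)$ is taken from \cite{HT1}; its spectrum is $\{-1^m,1^\ell,-\ell-1,m+1\}$.
The disconnected members of $\SH_2$ are described in Section~\ref{pre}.

The last statement of the theorem locates $\SG_2$ inside $\SH_2$.
For example, let $\Gamma$ be the $4$-cycle, and let $\kappa$ take the values $a,b,-c,-d$ in cyclic order, with $a,b,c,d\geq2$.
Types 1 and 2 with $x=y=1$ show that $\Gamma[\kappa]\in\SH_2$ if and only if
\[
\frac1a+\frac1b\geq\frac12\quad\mbox{and}\quad\frac1c+\frac1d\geq\frac12 ,
\]
and that $\Gamma[\kappa]\in\SG_2$ if and only if both are equalities.
This explains the four sporadic matrices $A_{12}$ of \cite{HT2}.

Next let $k$ be arbitrary.
We call a symmetric $(0,\pm1)$-matrix {\em elementary} if each row has at most one nonzero entry, which may be on the diagonal.
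If $P$ is elementary then $\|P\|\leq1$, so $\rank(A-P)\leq k$ implies $G^\sigma\in\SH_k$.
The converse holds up to a logarithmic factor.

\begin{thm}\label{rank}
Let $k\geq1$ and $G^\sigma\in\SH_k$.
Then there is an elementary matrix $P$ with
\[
\rank(A-P)\leq 36\,k\log_2(64k),
\]
and at most $108\,k\log_2(64k)$ eigenvalues of $G^\sigma$ differ from $0$, $1$ and $-1$.
The order $k\log k$ is best possible in both statements, and in the first one it is best possible even for $\SG_k$.
\end{thm}

A {\em pattern} consists of elementary matrices $P_1,\ldots,P_p$ of order $1$ or $2$, and a symmetric integer matrix $L=[L_{ij}]$ partitioned like $P_1\oplus\cdots\oplus P_p$.
For a vector $\n=(n_1,\ldots,n_p)$ of positive integers we define
\[
A(\n)=\big[\,L_{ij}\otimes J_{n_i\times n_j}\,\big]_{i,j}+\bigoplus_i P_i\otimes I_{n_i}.
\]
A {\em family} is the set of matrices $A(\n)$ of one pattern in which some of the $n_i$ are fixed, and the others range independently over all integers from some bound onward.
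Up to vertex ordering, the matrices $A_1,\ldots,A_{19}$ of \cite{HT2} form such families.

\begin{thm}\label{finite}
For every $k\geq1$, each of $\SG_k$ and $\SH_k$ is, up to isomorphism, a union of finitely many families.
\end{thm}

\section{Preliminaries}\label{pre}

The first lemma is essentially contained in \cite{HT1}.

\begin{lem}\label{inertia}
Let $G^\sigma$ be connected.
If no eigenvalue is less than $-1$, then $G^\sigma$ is switching isomorphic with an unsigned complete graph.
Moreover, $G^\sigma\in\SH_2$ if and only if $n_-(I+A)\leq1$ and $n_-(I-A)\leq1$.
\end{lem}
\begin{proof}
A signed path on three vertices has eigenvalue $-\sqrt2$, and a negative triangle has eigenvalue $-2$.
So in the first statement $G$ is complete and all triangles are positive.
Switching the edges at one vertex to positive makes all edges positive.
If $G^\sigma\in\SH_2$ had two eigenvalues greater than $1$, it would have none less than $-1$, and hence the spectrum of a complete graph, a contradiction.
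The same holds for $-A$, and the converse is clear.
\end{proof}

It follows that a member of $\SH_2$ consists of isolated vertices and edges, together with at most one further component from Theorem~\ref{two}, or with two components that are complete graphs or their negatives, up to switching (compare \cite{HT2}).

\begin{lem}\label{lorentz}
Let $M$ be symmetric with $n_-(M)\leq1$, and suppose $\x^\top M\x\leq0$, $\y^\top M\y\leq0$ and $\x^\top M\y=0$.
Then $M\x$ and $M\y$ are linearly dependent.
If both are nonzero, then $\x^\top M\x=\y^\top M\y=0$.
\end{lem}
\begin{proof}
Some nontrivial combination $\z$ of $\x$ and $\y$ lies in the span of the eigenvectors with nonnegative eigenvalue.
Since $\z^\top M\z\leq0$, we get $M\z=\0$.
If $M\y=cM\x$ with $c\neq0$, then $0=\x^\top M\y=c\,\x^\top M\x$, and likewise $\y^\top M\y=0$.
\end{proof}

For a pair $(\Gamma,w)$, where $\Gamma$ has adjacency matrix $A_\Gamma$, we define
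\[
M(w)=A_\Gamma+\diag(2/w_v-1).
\]
The next lemma separates the positive cliques from the negative ones.

\begin{lem}\label{split}
Let $A$ be the matrix of $\Gamma[\kappa]$ and put $p^\pm=\sum_v(\kappa^\pm_v-1)$.
Then $I+A$ is congruent to $M(\kappa^-)\oplus I_{p^-}\oplus O_{p^+}$, and $I-A$ is congruent to $M(\kappa^+)\oplus I_{p^+}\oplus O_{p^-}$.
\end{lem}
\begin{proof}
Let $\f_v$ be the characteristic vector of the clique of $v$, divided by $|\kappa_v|$.
For $u\neq v$ we have $\f_u^\top(I+A)\f_v=(A_\Gamma)_{uv}$.
Also $\f_v^\top(I+A)\f_v$ equals $1$ if $\kappa_v>0$, and $2/|\kappa_v|-1$ if $\kappa_v<0$.
So on the span of the $\f_v$ the form $I+A$ has matrix $M(\kappa^-)$.
The orthogonal complement is spanned by the vectors that are supported on one clique and sum to zero.
These are eigenvectors of $I+A$, with eigenvalue $0$ for a positive clique and $2$ for a negative one.
This proves the first claim.
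Switching the cliques of $X$ turns $-A$ into $A$ with the signs inside all cliques reversed, which gives the second claim.
\end{proof}

\section{The possible formats}\label{formats}

In this section $G^\sigma\in\SH_2$ is connected and has at least three vertices.
We write $M_v$ for column $v$ of a matrix $M$.

For $\epsilon=\pm1$, two distinct vertices are {\em $\epsilon$-twins} if their columns in $I+\epsilon A$ are equal up to sign.
Equivalently, they are adjacent, they have the same other neighbours, and every triangle containing both has sign $\epsilon$.
This notion is invariant under switching.
No vertex $u$ has both a $1$-twin $v$ and a $(-1)$-twin $w$.
Indeed, if $v\neq w$ then $uvw$ would be a triangle of both signs, and if $v=w$ then the edge $uv$ would be a component.
So the vertex set is partitioned into {\em twin classes}, each of which is a single vertex or a maximal set of mutual $\epsilon$-twins for one value of $\epsilon$.

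\begin{lem}\label{relation}
Let $abc$ be a triangle with three positive edges, and put $M=I+A$.
Then $\alpha M_a+\beta M_b+\gamma M_c=\0$ for some $(\alpha,\beta,\gamma)\neq(0,0,0)$ with $\alpha+\beta+\gamma=0$.
If some further vertex $w$ has $(A_{aw},A_{bw},A_{cw})=(1,0,-1)$, then $2M_b=M_a+M_c$.
\end{lem}
\begin{proof}
The submatrix of $M$ on the triangle is $J$, so Lemma~\ref{lorentz} applies to $\e_a-\e_b$ and $\e_b-\e_c$.
In the second statement, coordinate $w$ gives $\alpha=\gamma$.
\end{proof}

\begin{prp}\label{triangle}
If some triangle contains no pair of twins, then $G^\sigma$ is switching isomorphic with $A_3(m,\ell)$ for some $m,\ell\geq1$.
\end{prp}
\begin{proof}
The negative of $A_3(m,\ell)$ is switching isomorphic with $A_3(\ell,m)$.
So we may assume that the triangle $abc$ has three positive edges.
As it contains no twins, $\alpha$, $\beta$ and $\gamma$ in Lemma~\ref{relation} are nonzero.
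After renaming the three vertices we have $M_b=\theta M_a+(1-\theta)M_c$ with $0<\theta<1$.
Hence for every other vertex $w$ the triple $(A_{aw},A_{bw},A_{cw})$ is constant or equals $\pm(1,0,-1)$.
The latter occurs, because $a$ and $c$ are not twins.

After switching, the vertices other than $a$ and $c$ fall into sets $U$, $W$ and $Z$, on which $(A_{aw},A_{cw})$ equals $(1,1)$, $(1,-1)$ and $(0,0)$, respectively.
Here $b\in U$, $W\neq\emptyset$, and $b$ has no neighbour in $W$.

Let $A'$ arise from $-A$ by switching $a$, and take $w\in W$.
In $A'$ the triangle $awc$ has three positive edges, and $(A'_{ab},A'_{wb},A'_{cb})=(1,0,-1)$.
By Lemma~\ref{relation}, column $w$ of $I+A'$ is the average of columns $a$ and $c$.
So in $A$ the vertex $w$ is joined by negative edges to the rest of $W$, and it has no neighbours in $U\cup Z$.
In particular there are no edges between $U$ and $W$.

Now Lemma~\ref{relation} applies to the triangle $auc$ of $A$ for every $u\in U$.
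It shows that $U$ is a clique with positive edges, and that there are no edges between $U$ and $Z$.
By connectivity $Z=\emptyset$, and we have $A_3(|U|,|W|)$.
\end{proof}

\begin{prp}\label{skeleton}
If every triangle contains a pair of twins, then $G^\sigma$ is switching isomorphic with some $\Gamma[\kappa]$.
\end{prp}
\begin{proof}
Choose a representative in each twin class.
The representatives induce a connected signed graph $S$ without triangles.
A negative $n$-cycle has the double eigenvalue $2\cos(\pi/n)$, which exceeds $1$ if $n\geq4$.
A positive $n$-cycle has the double eigenvalue $2\cos(2\pi/n)$, which exceeds $1$ if $n\geq7$.
A positive $5$-cycle has the double eigenvalue $2\cos(4\pi/5)<-1$.
By interlacing and Lemma~\ref{inertia}, each induced cycle of $S$ is therefore positive and has length $4$ or $6$.
Since the induced cycles generate the cycle space, $S$ is bipartite and can be switched so that all its edges are positive.

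In a class of $\epsilon$-twins, switch the other vertices so that their edges to the representative have sign $\epsilon$.
Then all columns of $I+\epsilon A$ in this class are equal.
So the class induces $\epsilon(J-I)$, and the block between any two classes is $J$ or $O$, as prescribed by $S$.
If $S$ has an edge, we take $\Gamma=S$.
Otherwise $A=\pm(J-I_n)$, and we take $\Gamma=K_2$ and $\kappa=(1,\pm(n-1))$.
\end{proof}

\begin{ccl}\label{c1}
A connected member of $\SH_2$ with at least three vertices is switching isomorphic with $A_3(m,\ell)$ or with some $\Gamma[\kappa]$.
Moreover, $\Gamma[\kappa]\in\SH_2$ if and only if $n_-(M(\kappa^+))\leq1$ and $n_-(M(\kappa^-))\leq1$.
\end{ccl}

\section{Further restrictions}\label{further}

It remains to find the pairs $(\Gamma,w)$ that have a heavy vertex and satisfy $n_-(M(w))\leq1$.
This is a question about the unsigned graph $\Gamma[w]$, so the answer is implicit in \cite{LMO}.
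We derive it directly, since we need it in terms of $\Gamma$ and $w$, together with the nullity of $M=M(w)$.

\begin{prp}\label{expand}
An expansion preserves $n_-(M)$ and raises the nullity of $M$ by $1$.
If $(\Gamma,w)$ has a heavy vertex and $n_-(M)\leq1$, then it arises from a reduced pair by a sequence of expansions.
\end{prp}
\begin{proof}
A vertex of weight $2$ has diagonal entry $0$, so (E1) duplicates a row and column of $M$.
After (E2), the Schur complement of the new vertex of degree $1$ is the matrix produced by (E1).
This proves the first statement.

For the second we use induction on the number of vertices.
It suffices to show that a pair which is not reduced is an expansion of a smaller one.
No column of $M$ is zero, and $M_{hh}\leq0$ if $h$ is heavy.
So by Lemma~\ref{lorentz}, two nonadjacent heavy vertices both have weight $2$ and have the same neighbours.
If such vertices exist, we can undo (E1).

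Otherwise some heavy vertex $h$, say in $X$, is not adjacent to some $v\in Y$.
Let $u$ be a neighbour of $v$.
Both $u$ and $v$ are nonadjacent to $h$, so both are light.
Then $\z=\e_u-\e_v$ satisfies $\z^\top M\z=\e_h^\top M\z=0$.
The vector $M\z$ equals $1$ on the neighbours of $u$ other than $v$, equals $-1$ on the neighbours of $v$ other than $u$, and vanishes elsewhere.
It is nonzero because $\Gamma$ is connected.
By Lemma~\ref{lorentz}, $h$ has weight $2$ and $M\z$ is a multiple of the characteristic vector of the neighbourhood of $h$.
So $u$ is the only neighbour of $v$, and the other neighbours of $u$ are exactly those of $h$.
Thus we can undo (E2).
In both cases the smaller graph is connected and contains a heavy vertex and an edge.
\end{proof}

In the next two sections $(\Gamma,w)$ is reduced and we use the notation of Section~\ref{main}.
Note that $M_{hh}=-t$, $M_{gg}=-s$ and $0\leq s\leq t<1$.

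\section{Two heavy vertices}

Put $\Delta=1-st$.
The submatrix of $M$ on $\{h,g\}$ has determinant $-\Delta<0$, so it has one eigenvalue of each sign.
Its Schur complement is
\[
S=\left[\begin{array}{cc}
I-\frac t\Delta J & N-\frac1\Delta J\\[3pt]
N^\top-\frac1\Delta J & I-\frac s\Delta J
\end{array}\right],
\]
where $N$ is the $(0,1)$-matrix of adjacencies between the light vertices of $X$ and those of $Y$.
So $n_-(M)\leq1$ if and only if $S$ is psd, and $M$ and $S$ have the same nullity.

Suppose $m=\ell=2$.
Then $I-S$ is the adjacency matrix of the graph of non-edges between $X$ and $Y$.
Hence $S$ is psd if and only if these non-edges form a matching, and the nullity is the size of that matching.
This is type 1.

Suppose $m\geq3$, so $t>0$.
A zero in $N$ gives an entry $-1/\Delta\leq-1$ of $S$, while the two corresponding diagonal entries are less than $1$ and at most $1$.
Then $S$ is not psd.
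So we may assume $N=J$.
Now $S$ acts as the identity on the vectors that sum to zero on each part.
On the two normalized characteristic vectors of the parts, $\Delta S$ has the matrix
\[
T=\left[\begin{array}{cc}
\Delta-tx & -st\sqrt{xy}\\ -st\sqrt{xy} & \Delta-sy
\end{array}\right],
\qquad \det T=\Delta\big((1-tx)(1-sy)-st\big).
\]
(If $x=0$ or $y=0$, then $T$ is diagonal and the superfluous entry $\Delta>0$ does no harm.)
If $T$ is psd, then the three inequalities of type 2 hold.
Conversely, these inequalities imply $1-tx\geq st$ and $1-sy\geq st$, so $T$ is psd.
We have $T\neq O$, since a zero diagonal forces $stxy>0$.
So the nullity is $\delta$.

\begin{ccl}\label{c2}
A reduced pair with two heavy vertices has $n_-(M)\leq1$ if and only if it is of type 1 or 2, and then $M$ has nullity $\nu$.
\end{ccl}

\section{One heavy vertex}

Now $y=|Y|$.
Put $z=y+t$.
We first take the Schur complement of the block $I_y$ on $Y$.
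This changes the diagonal entry of $h$ into $-z<0$.
Taking the Schur complement of that entry leaves the matrix $S$ on $X\setminus\{h\}$ with
\begin{equation}\label{S}
S_{uv}=I_{uv}-c_{uv}+\frac{d_ud_v}{z}.
\end{equation}
Here $d_u$ is the degree of $u$, and $c_{uv}$ is the number of common neighbours of $u$ and $v$ (so $c_{uu}=d_u$).
Again $n_-(M)\leq1$ if and only if $S$ is psd, and the nullities agree.
The diagonal satisfies
\begin{equation}\label{diag}
zS_{uu}=1-(d_u-1)(z-d_u-1).
\end{equation}

\subsection{$m=2$}

Here $z=y$.
Let $\p_u$ be the projection on $\1^\perp$ of the characteristic vector of the neighbourhood of $u$.
Then $I-S$ is the Gram matrix of the vectors $\p_u$.
Full vertices have $\p_u=\0$ and can be ignored.
If $S$ is psd, then (\ref{diag}) shows that each remaining vertex has $d_u\in\{1,y-1\}$ or $(d_u,y)=(2,4)$.
In the first case $\p_u=\pm(\e_j-\1/y)$ for some $j$, and in the second case all entries of $\p_u$ are $\pm\frac12$.

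If the second case occurs for $u$, then $S_{uu}=0$, so $\p_u$ is orthogonal to every other $\p_v$.
It is not orthogonal to any $\e_j-\1/4$.
So all rows of $B$ have two ones, any two rows share exactly one of them, and $r\leq\dim\1^\perp=3$.
This is type 4.
Conversely, for this type $S=I_x\oplus O_r$.

Otherwise each row of $B$ is $\e_j^\top$ or $\1^\top-\e_j^\top$ for some $j$.
If $y\geq3$, two rows with the same $j$ give a principal submatrix of $I-S$ with eigenvalue $2(y-1)/y>1$, so the indices $j$ are distinct.
If $y=2$, then $I-S$ has eigenvalue $r/2$, so $r\leq2$, and the indices can be chosen distinct because $\e_1=\1-\e_2$.
If $y=1$, then $r=0$.
This is type 3.
Conversely, for this type $S$ equals $I_x\oplus\frac1yJ_r$ up to switching, which is psd with nullity $\max\{r-1,0\}$.

\subsection{$m\geq3$}

Here $0<t<1$.
If $r=0$, then $zS=zI_x-tyJ$.
This is psd if and only if $txy\leq y+t$, and singular precisely in the case of equality.
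This is type 5.

Let $r\geq1$, so $y\geq2$, and suppose that $S$ is psd.
By (\ref{diag}) a vertex that is not full has degree $1$ or $y-1$, and $zS_{uu}\leq1$.
So $|zS_{uv}|\leq1$ for any two such vertices.
Equal rows of $B$ would give $zS_{uv}=zS_{uu}-z<-1$.
Degrees $1$ and $y-1\geq2$ would give $zS_{uv}=y-1$ or $zS_{uv}=-1-t$.
Therefore the rows of $B$ are distinct and all have the same number $d\in\{1,y-1\}$ of ones.

For such a matrix $B$, formula (\ref{S}) gives
\[
zS=\left[\begin{array}{cc} zI_x-tyJ & -tdJ\\ -tdJ & aJ_r\end{array}\right],
\qquad
a=\left\{\begin{array}{ll}1&\mbox{if } d=1,\\ 1-t(y-2)&\mbox{if } d=y-1.\end{array}\right.
\]
The last $r$ rows are equal, and deleting $r-1$ of these rows and columns lowers the nullity by $r-1$.
What remains acts as $zI$ on the vectors that are supported on the first $x$ coordinates and sum to zero.
On the orthogonal complement it has the matrix
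\[
T=\left[\begin{array}{cc} z-txy & -td\sqrt x\\ -td\sqrt x & a\end{array}\right]\neq O
\]
(with a harmless extra entry $z$ if $x=0$).
For both values of $d$ we have $ay+td^2=z$, so $\det T=z(a-tx)$.
If $tx\leq a$, then either $a>0$, or $a=x=0$, and in both cases $T$ is psd.
So $S$ is psd if and only if $tx\leq a$, and then its nullity is $r-1+\delta$.
This gives types 6 and 7.

\begin{ccl}\label{c3}
A reduced pair with one heavy vertex has $n_-(M)\leq1$ if and only if it is of one of the types 3 to 7, and then $M$ has nullity $\nu$.
\end{ccl}

\section{The rank bound}\label{upper}

We turn to arbitrary $k$.
We use Weyl's inequality in the following form: if $\rank(B-C)\leq k$, then $\sigma_{i+k}(B)\leq\sigma_i(C)$ for all $i$.
The first lemma is a standard argument on totally real algebraic integers, in the spirit of Schinzel's bound \cite{S}.

\begin{lem}\label{integer}
Let $B$ be a $(0,\pm1)$-matrix with at most $\rho$ rows and at most $\rho$ columns, and with at most $k$ singular values greater than $1$.
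Then at most $2k\log_2\rho$ singular values of $B$ lie in the open interval $(0,1)$.
\end{lem}
\begin{proof}
Let $q$ be their number.
Remove all roots $0$ and $1$ from the characteristic polynomial of $BB^\top$.
This leaves a monic integer polynomial $\varphi$ with $\varphi(0)\varphi(1)\neq0$.
A root $\lambda\in(0,1)$ has $|\lambda(\lambda-1)|\leq\frac14$, and each of the at most $k$ other roots lies in $(1,\rho^2]$.
So $1\leq|\varphi(0)\varphi(1)|\leq4^{-q}\rho^{4k}$.
\end{proof}

The {\em rounding} of a symmetric matrix $E$ with $\|E\|\leq1$ is the matrix $P$ in which $P_{ij}$ is the sign of $E_{ij}$ if $E_{ij}^2>\frac12$, and $P_{ij}=0$ otherwise.
It is elementary, because the rows of $E$ have length at most $1$.

\begin{lem}\label{round}
Let $A$ be a symmetric $(0,\pm1)$-matrix of order $\rho$.
Let $E$ be symmetric with $\|E\|\leq1$ and $\rank(A-E)\leq k$, and let $P$ be the rounding of $E$.
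Then
\[
\sum_{i,j}(E_{ij}-P_{ij})^2\leq16k(1+\log_2\rho).
\]
\end{lem}
\begin{proof}
Choose a set of rows and a set of columns, and let $B$ and $C$ be the corresponding submatrices of $A$ and $E$.
Then $\|C\|\leq1$ and $\rank(B-C)\leq k$, so Lemma~\ref{integer} applies to $B$.
In passing from $B$ to $C$, the rank increases by at most $k$, and the number of singular values that are at least $1$ decreases by at most $k$.
So $C$ has at most $2k(1+\log_2\rho)$ singular values in $(0,1)$, and hence
\begin{equation}\label{trace}
\tr(CC^\top)-\tr\big((CC^\top)^2\big)\leq\tfrac12k(1+\log_2\rho).
\end{equation}

Now include each row and each column independently with probability $\frac12$.
The mean of $\tr(CC^\top)$ is $\frac14\tr(E^2)$.
Rows $i$ and $i'$ are both included with probability $\frac14(1+I_{ii'})$, and similarly for columns.
So the mean of $\tr((CC^\top)^2)$ is
\begin{align*}
&\frac1{16}\sum_{i,i',j,j'}(1+I_{ii'})(1+I_{jj'})E_{ij}E_{i'j}E_{i'j'}E_{ij'}\\
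&\quad=\frac1{16}\Big(\tr(E^4)+2\sum_i\big((E^2)_{ii}\big)^2+\sum_{i,j}E_{ij}^4\Big)
\leq\frac1{16}\Big(3\tr(E^2)+\sum_{i,j}E_{ij}^4\Big),
\end{align*}
where we used $\|E\|\leq1$.
Averaging (\ref{trace}) therefore gives
\[
\sum_{i,j}E_{ij}^2(1-E_{ij}^2)\leq8k(1+\log_2\rho).
\]
Finally $(E_{ij}-P_{ij})^2\leq2E_{ij}^2(1-E_{ij}^2)$.
This is clear if $E_{ij}^2\leq\frac12$, and otherwise it follows from $(1-|E_{ij}|)^2\leq1-E_{ij}^2$.
\end{proof}

Let $G^\sigma\in\SH_k$.
In the spectral decomposition of $A$, replace the eigenvalues outside $[-1,1]$ by $0$, and call the result $E$.
Then $\|E\|\leq1$ and $\rank(A-E)\leq k$.
Let $P$ be the rounding of $E$, and put $\rho=\rank(A-P)$.
We may assume $\rho>k$.

Since $A-P$ is symmetric, it has a nonsingular principal submatrix of order~$\rho$.
We restrict $A$, $E$ and $P$ to these $\rho$ vertices.
Rounding is done entry by entry, so the hypotheses of Lemma~\ref{round} still hold.
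Let $\sigma_1\geq\cdots\geq\sigma_\rho>0$ be the singular values of the restricted matrix $A-P$.
Then $\sigma_1\leq(\rho-1)+1=\rho$ and $\sigma_{k+i}\leq\sigma_i(E-P)$.
The determinant of $A-P$ is a nonzero integer, so Lemma~\ref{round} gives
\[
0\leq\sum_i\ln\sigma_i^2\leq2k\ln\rho+\sum_{i>k}(\sigma_i^2-1)
\leq2k\ln\rho+16k(1+\log_2\rho)-(\rho-k).
\]
With $\xi=\rho/k$ this implies $\xi\leq17+18\log_2k+18\log_2\xi$.
Since $\log_2\xi\leq5+\xi/36$ for all $\xi>0$, we obtain $\xi\leq214+36\log_2k\leq36\log_2(64k)$.

We return to the original matrices.
All eigenvalues of $P$ are $0$ or $\pm1$, and each of the three multiplicities drops by at most $\rho$ when we pass from $P$ to $A$.

\begin{ccl}\label{c4}
If $G^\sigma\in\SH_k$, then $\rho=\rank(A-P)\leq36k\log_2(64k)$ for some elementary $P$, and at most $3\rho$ eigenvalues of $A$ differ from $0$ and $\pm1$.
\end{ccl}

\section{Two constructions}\label{lower}

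Both constructions are bipartite, with
\[
A=\left[\begin{array}{cc}O&B\\B^\top&O\end{array}\right]
\]
for a square matrix $B$ that is upper triangular with $m\times m$ blocks, $m\geq2$.
For a square matrix $H$ we let $H_i=I\otimes\cdots\otimes H\otimes\cdots\otimes I$, with $H$ in position $i$.
A product of distinct $H_i$ is a Kronecker product of copies of $H$ and $I$.
So it is a $(0,1)$-matrix or a $(0,\pm1)$-matrix whenever $H$ is.

\begin{prp}\label{ex1}
For $k=2\cdot31^{m-1}$ there is an unsigned graph in $\SH_k$ with at least $k\log_{31}(k/2)$ eigenvalues different from $0$ and $\pm1$.
\end{prp}
\begin{proof}
Let $H$ be the incidence matrix of the projective plane of order $5$.
It has order $31$ and satisfies $H^\top H=5I+J$.
Use $m-1$ Kronecker factors, so that the $H_i$ have order $d=k/2$.
Define $B_{ii}=I$ and $B_{ij}=H_iH_{i+1}\cdots H_{j-1}$ for $j>i$.
Then $B^{-1}=I-N$, where $N$ has the blocks $H_i$ in positions $(i,i+1)$ and zeros elsewhere.
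If the first block of $\x\neq\0$ vanishes, then $\|B^{-1}\x\|\geq(\sqrt5-1)\|\x\|>\|\x\|$.
So at least $(m-1)d$ of the $md$ singular values of $B$ lie in $(0,1)$.
\end{proof}

\begin{prp}\label{ex2}
For $k=2^{m+1}$ there is a signed graph in $\SG_k$ such that $\rank(A-P)\geq\frac1{24}k\log_2(k/4)$ for every elementary $P$.
\end{prp}
\begin{proof}
Take $H=\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$ and $m$ Kronecker factors.
Then the $H_i$ are symmetric of order $d=k/2$, and $H_i^2=2I$.
Define $B_{ii}=H_i$, $B_{i,i+1}=I$, and $B_{ij}=H_{i+1}\cdots H_{j-1}$ for $j>i+1$.
For $\x=(\x_1,\ldots,\x_m)$ the vector $\y=B\x$ is given by the recursion
\[
\s_m=\0,\qquad \s_{i-1}=\x_i+H_i\s_i,\qquad \y_i=H_i\x_i+\s_i .
\]
Hence $\|\y_i\|^2-\|\s_{i-1}\|^2=\|\x_i\|^2-\|\s_i\|^2$, and summing gives $\|B\x\|^2=\|\x\|^2+\|\s_0\|^2$.
So $B^\top B-I$ has rank at most $d$, and the signed graph is in $\SG_k$.

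The recursion also gives
\[
\y_i-H_{i+1}\y_{i+1}=H_i\x_i-\x_{i+1}\qquad(1\leq i\leq m-1).
\]
Write these equations as $C\y=D\x$, so that $CB=D$.
The matrices $C$ and $D$ have $(m-1)d$ rows, with three nonzero entries in each row and at most three in each column.
Let $Q$ be the block of $P$ in the position of $B$.
Then $C(B-Q)=D-CQ$ has at most six nonzero entries in each column.

In block row $i$, pair the rows whose indices differ only in Kronecker position $i+1$.
The two rows of a pair meet six columns in $D$.
They meet only four columns in $C$, and hence at most four in $CQ$.
So at least $(m-1)d/2$ rows of $D-CQ$ are nonzero.
The columns of a column basis must meet all these rows.
Therefore $\rank(A-P)\geq\rank(D-CQ)\geq(m-1)d/12$.
\end{proof}

\section{Finitely many families}\label{families}

Let $G^\sigma\in\SH_k$, and take $P$ and $\rho$ from Conclusion~\ref{c4}.
The matrix $A-P$ has entries in $\{0,\pm1,\pm2\}$, and a row is determined by its entries in $\rho$ suitable columns.
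So there are at most $5^\rho$ distinct rows.
Colour each vertex by its row.
By symmetry, an entry of $A-P$ depends only on the colours of its row and column.

After reordering, $P$ is a direct sum of elementary matrices of order $1$ or $2$.
Group together the summands that are equal and have the same sequence of colours.
This writes $A$ as $A(\n)$ for a pattern whose size and entries are bounded in terms of $k$.
So finitely many patterns suffice for $\SH_k$, and hence for $\SG_k$.

Fix a pattern.
Whether $A(\n)$ is the adjacency matrix of a signed graph depends only on the numbers $\min\{n_i,2\}$.
Let $\mathcal U$ be the space of vectors whose $i$-th block has the form $\y_i\otimes\1/n_i$.
It is invariant under $A(\n)$, and its dimension does not depend on $\n$.
On $\mathcal U^\perp$ the eigenvalues of $A(\n)$ are those of the $P_i$, each repeated $n_i-1$ times.
So they are $\pm1$, apart from the eigenvalue $0$, whose multiplicity $\zeta(\n)$ is nondecreasing in each $n_i$.
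In the coordinates $\y_i$ on $\mathcal U$, the forms $I\pm A(\n)$ have the matrices
\[
M^\pm(\n)=\pm L+\bigoplus_i\frac1{n_i}(I\pm P_i).
\]
Since $I\pm P_i$ is psd, no eigenvalue of $M^\pm(\n)$ increases when some $n_i$ increases.

Consider the following five functions of $\n$: the numbers of negative eigenvalues of $M^+(\n)$ and $M^-(\n)$, their numbers of nonpositive eigenvalues, and $\min\{\zeta(\n),k+1\}$.
They are integer valued, bounded and nondecreasing.
They also decide whether a signed graph $A(\n)$ is in $\SH_k$ and whether it is in $\SG_k$.
Indeed, $A(\n)$ has $n_-(M^+)+n_-(M^-)$ eigenvalues outside $[-1,1]$, and the number of its eigenvalues unequal to $\pm1$ is $\zeta(\n)+\dim\mathcal U$ minus the nullities of $M^+$ and $M^-$.

Dickson's lemma \cite{D} states that every set of vectors of $p$ positive integers has finitely many minimal elements in the coordinatewise order.
We apply it to the sets $\{\n:\psi(\n)\geq j\}$, where $\psi$ is one of the five functions and $j$ is one of its values.
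This gives a constant $c\geq2$ such that all five functions depend only on the numbers $\min\{n_i,c\}$.
Prescribing these numbers defines a family, which therefore lies entirely inside or entirely outside each of $\SG_k$ and $\SH_k$.

\begin{ccl}\label{c5}
Each of $\SG_k$ and $\SH_k$ is covered by finitely many patterns, and each pattern contributes a union of finitely many families.
\end{ccl}

\section{Recapitulation}

By Proposition~\ref{expand} and Conclusions~\ref{c2} and~\ref{c3}, a pair $(\Gamma,w)$ with a heavy vertex is admissible if and only if $n_-(M(w))\leq1$.
For every admissible pair the nullity of $M(w)$ is $\nu(w)$.
If only one of $\kappa^+$ and $\kappa^-$ has a heavy vertex, then the condition of Conclusion~\ref{c1} for the other one is automatic, because $I+A_\Gamma-M(w)$ is psd for all $w$.
If neither has a heavy vertex, or if there are fewer than three vertices, we are in case $(i)$ of Theorem~\ref{two}.
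So Conclusion~\ref{c1} gives the classification, and Lemma~\ref{split} gives the number of eigenvalues unequal to $\pm1$.
This proves Theorem~\ref{two}.
Theorem~\ref{rank} follows from Conclusion~\ref{c4} and Propositions~\ref{ex1} and~\ref{ex2}, and Theorem~\ref{finite} follows from Conclusion~\ref{c5}.

We have not tried to optimize the constants in Theorem~\ref{rank}.
Our proof of Theorem~\ref{finite} gives no bound on the constant $c$, and we do not give the list of families for $k\geq3$.

\end{document}
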